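\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The exact steady state of the asymmetric simple inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The asymmetric simple inclusion process (ASIP) describes particles that enter a one-dimensional lattice, move along it in one direction, and merge irreversibly when they meet. Its mean occupancies and covariance matrix are known, but its joint occupancy distribution has been written down only for very small lattices. Here we obtain this distribution in closed form, for any number of sites and arbitrary rates. It is a superposition of product forms whose coefficients are determinants. The same formula gives the distribution of any pair of sites and all mixed moments. We further show that the ASIP obeys a Wick rule: the correlation function of any number of distinct sites is a Pfaffian of the one- and two-site correlations. For homogeneous systems we find the exact downstream decay of these correlation functions, and show that the masses of $m$ nearby clusters are asymptotically distributed as the level spacings of an $(m+1)\times(m+1)$ matrix from the Gaussian orthogonal ensemble.
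\end{abstract}
\maketitle

\section{INTRODUCTION}

\noindent A production line, a chain of routers and a molecular track share a common architecture. Material enters at one end at random times and is passed from one stage to the next until it leaves at the other end. A single stage is usually easy to analyze. The chain is much harder, because the output of each stage carries a memory of everything that happened upstream. The few tandem stochastic systems whose steady state is known exactly have therefore become reference points in both queueing theory and statistical physics.

This paper adds the Asymmetric Simple Inclusion Process (ASIP) \cite{ASIP1,ASIP2} to that list. We first recall how its two closest relatives were solved. We then define the model and review what is known about it, and about coalescing particles in general.

\subsection{The Tandem Jackson Network and the Exclusion Process}

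\noindent In the tandem Jackson network, a site holds any number of particles and releases them one at a time. Its steady state is a product of geometric distributions, so different sites are independent \cite{Jackson}. In the asymmetric simple exclusion process, a site holds at most one particle. Different sites are then correlated, but the weight of a configuration can still be written as a product of matrices, one per site \cite{DEHP}. We will see that the steady state of the ASIP has a third form, a signed sum of geometric products.

\subsection{The Asymmetric Simple Inclusion Process}

\noindent In the ASIP, a site holds any number of particles and releases all of them at once. There are $n$ sites, with occupancies $\mathbf{X}=(X_1,\ldots,X_n)$, and $n+1$ independent Poisson clocks. One clock, of rate $\lambda>0$, adds a particle to the first site. For each $k$, a clock of rate $\mu_k>0$ opens the gate that follows site $k$:
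\begin{equation}
X_1\xrightarrow{\lambda}X_1+1,\qquad
(X_k,X_{k+1})\xrightarrow{\mu_k}(0,X_k+X_{k+1})\quad(k<n),\qquad
X_n\xrightarrow{\mu_n}0 .
\label{dynamics}
\end{equation}
The system is called homogeneous when all the $\mu_k$ equal a common value $\mu$, and we then write $\rho=\lambda/\mu$.

\subsection{Asymmetric Simple Inclusion Process: Known Results}

\noindent Reuveni, Eliazar and Yechiali \cite{ASIP1} showed that $\avg{X_k}=\lambda/\mu_k$ in the steady state. They gave an iterative scheme for the joint probability generating function (PGF) and carried it out for $n\le3$. Reuveni, Hirschberg, Eliazar and Yechiali \cite{ASIP4} found the distribution of the number of particles in a single interval of a homogeneous lattice. They also showed that a distant site $k$ is occupied with probability $\simeq1/\sqrt{\pi k}$, and that its mass then follows a Rayleigh law. Later work allowed more general gate openings, inputs and routing \cite{BKY1,BKY2,Yeger}, with explicit joint distributions again limited to small networks.

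The work closest to ours is that of Lauber Bonomo and Reuveni \cite{LBR}. They computed the covariance matrix of a general ASIP as a sum of products of matrices. For homogeneous systems they inferred a closed form from the pattern in its first rows. They left three problems open: the joint distribution of two sites, the full steady-state distribution, and non-exponential gate openings.

\subsection{Coalescing Particles}

\noindent If masses are ignored, ASIP clusters are coalescing random walkers, and our tools come from that subject. The probability that walkers do not meet is a determinant \cite{KM}, and summing such determinants over ordered end points gives Pfaffians \cite{deBruijn,Stembridge}. Warren \cite{Warren} found a determinant for the joint distribution function of coalescing Brownian motions. Urb\'an \cite{Urban} obtained related formulas for coalescing P\'olya walks, and studied their edge limit, in which Gamma variables appear. \'Sniady and Urb\'an \cite{SU,Sniady} recently gave determinants for arbitrary coalescence patterns of general skip-free walks. The positions of the surviving walkers, and the boundaries of their basins, are known to form Pfaffian point processes \cite{TZ,GPTZ,SniadyPf}.

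Equations (\ref{KMeq}), (\ref{cdf}) and (\ref{density}) below are versions of these known determinants, for particles that start at the same site at different times. We include short proofs. Our contribution is the solution for the ASIP occupancies that we build on them.

\subsection{Focus and structure of this paper}

\noindent We solve the first two problems of Ref.~\cite{LBR} completely. We solve the third when the gates are driven by a common renewal clock. Section~\ref{sec:summary} states the results. The steady state is derived in Sec.~\ref{sec:steady}, and the correlation functions in Sec.~\ref{sec:corr}. Section~\ref{sec:hom} treats homogeneous systems, and Sec.~\ref{sec:concl} concludes.

\section{A SUMMARY OF KEY RESULTS}\label{sec:summary}

\noindent We begin with notation that lets one formula cover both the full distribution and its marginals. Choose integers $0=b_0\le b_1\le\cdots\le b_r\le n$. They define blocks of consecutive sites, possibly empty, and the loads of these blocks:
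\begin{equation}
I_\alpha=\{k:\ b_{\alpha-1}<k\le b_\alpha\},\qquad N_\alpha=\sum_{k\in I_\alpha}X_k\qquad(\alpha=1,\ldots,r).
\end{equation}
The choice $r=n$, $b_\alpha=\alpha$ gives $N_\alpha=X_\alpha$. With each block we associate the rational function
\begin{equation}
h_\alpha(w)=-\sum_{k\in I_\alpha}\frac{\mu_1\cdots\mu_{k-1}}{(\mu_1-w)\cdots(\mu_k-w)} .
\label{h}
\end{equation}
We then define a linear operation on functions $\Phi(w_1,\ldots,w_r)$,
\begin{equation}
\D[\Phi]=\sum_{A\subseteq\{1,\ldots,r\}}(-1)^{|A|}\oint\prod_{\beta\in A}\frac{dw_\beta}{2\pi\mathrm{i}}\;
\det\big[h_\alpha(w_\beta)\big]_{\alpha,\beta\in A}\;\Phi\Big|_{w_\beta=0\text{ for }\beta\notin A}\,.
\label{D}
\end{equation}
Each integral runs counterclockwise over a circle that lies in $\mathrm{Re}\,w>0$ and encloses all the rates $\mu_k$. The term $A=\emptyset$ is $\Phi(0,\ldots,0)$.

All the functions $\Phi$ used below are analytic inside the circles, so \eref{D} is a finite sum of residues. When the rates are distinct the poles are simple, and
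\begin{equation}
\D[\Phi]=\sum_{l_1,\ldots,l_r=0}^{n}\det\big[C_{\alpha\beta}(l_\beta)\big]_{\alpha,\beta=1}^{r}\;\Phi(\mu_{l_1},\ldots,\mu_{l_r}).
\label{Dsum}
\end{equation}
Here $\mu_0=0$, $C_{\alpha\beta}(0)=\delta_{\alpha\beta}$, and
\begin{equation}
C_{\alpha\beta}(l)=-\sum_{k\in I_\alpha,\;k\ge l}\ \frac{\mu_1\cdots\mu_{k-1}}{\prod_{1\le j\le k,\,j\ne l}(\mu_j-\mu_l)}\qquad(l\ge1).
\label{C}
\end{equation}
Finally, we set
\begin{equation}
W_\alpha=w_\alpha+\cdots+w_r,\qquad W_{r+1}=0,\qquad
g_\alpha(x)=\delta_{x,0}-\frac{w_\alpha\,\lambda^{x}}{(\lambda+W_\alpha)^{x+1}} .
\label{g}
\end{equation}

\emph{The steady state.} Our main result is that, for all rates and all integers $x_1,\ldots,x_r\ge0$,
\begin{equation}
\boxed{\ \Pr(N_1=x_1,\ldots,N_r=x_r)=\D\Big[\prod_{\alpha=1}^{r}g_\alpha(x_\alpha)\Big].\ }
\label{main}
\end{equation}
With $\theta_\alpha=\lambda(1-z_\alpha)$, the joint PGF and the mixed factorial moments are
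\begin{align}
\avg{z_1^{N_1}\cdots z_r^{N_r}}&=\D\Big[\prod_{\alpha=1}^{r}\Big(1-\frac{w_\alpha}{\theta_\alpha+W_\alpha}\Big)\Big],\label{pgf}\\
\Big\langle\prod_{\alpha=1}^{r}N_\alpha(N_\alpha-1)\cdots(N_\alpha-m_\alpha+1)\Big\rangle&=\D\Big[\prod_{\alpha=1}^{r}\Big(\delta_{m_\alpha,0}-\frac{m_\alpha!\,\lambda^{m_\alpha}w_\alpha}{W_\alpha^{m_\alpha+1}}\Big)\Big].\label{moments}
\end{align}
Here and below, a fraction with $w_\alpha$ in its numerator is read as zero when $w_\alpha=0$. The covariance matrix of Ref.~\cite{LBR} corresponds to the case $\sum_\alpha m_\alpha=2$.

The joint distribution of two sites $i<j$ follows from the choice $(b_1,b_2,b_3,b_4)=(i-1,i,j-1,j)$:
\begin{equation}
\Pr(X_i=x,X_j=y)=\D\Big[\Big(1-\frac{w_1}{W_1}\Big)\,g_2(x)\,\Big(1-\frac{w_3}{W_3}\Big)\,g_4(y)\Big].
\label{pair}
\end{equation}
The determinants here have size at most four, however long the lattice is. In the same way, any $m$ sites require determinants of size at most $2m$.

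Equation (\ref{main}) is simplest when the rates are distinct and every site is occupied. For $x_1,\ldots,x_n\ge1$ it reduces to a sum over permutations,
\begin{equation}
\Pr(\mathbf{X}=\mathbf{x})=\prod_{k=1}^{n}\mu_k\prod_{l<k}\frac{\mu_l}{\mu_l-\mu_k}\ \sum_{\sigma\in S_n}\sgn(\sigma)\prod_{k=1}^{n}\frac{\lambda^{x_k}}{(\lambda+\mu_{\sigma(k)}+\cdots+\mu_{\sigma(n)})^{x_k+1}} .
\label{full}
\end{equation}
This sum cannot be written with fewer than $n!$ geometric products. Moreover, for distinct rates, any matrix-product form of the steady state needs matrices of size
\begin{equation}
d\ \ge\ \binom{n-1}{\lfloor(n-1)/2\rfloor}.
\label{rank}
\end{equation}

\emph{Correlation functions.} Correlations between distinct sites are much simpler than the distribution itself. For $i_1<\cdots<i_m$ and even $m$,
\begin{equation}
\boxed{\ \avg{X_{i_1}\cdots X_{i_m}}=\Pf\big[\avg{X_{i_\alpha}X_{i_\beta}}\big]_{1\le\alpha<\beta\le m}\,,\ }
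\label{wick}
\end{equation}
where $\Pf$ denotes the Pfaffian of the antisymmetric matrix with the indicated entries above the diagonal. For odd $m$ the same formula holds after appending the constant $X_{i_{m+1}}\equiv1$. For example, when $i<j<k$,
\begin{equation}
\avg{X_iX_jX_k}=\avg{X_iX_j}\avg{X_k}-\avg{X_iX_k}\avg{X_j}+\avg{X_jX_k}\avg{X_i}.
\end{equation}
The entries have a probabilistic meaning. Let $\tau_1,\ldots,\tau_n$ be independent, with $\tau_k$ distributed as a sum of independent exponential times of rates $\mu_1,\ldots,\mu_k$. Then
\begin{equation}
\mathrm{Cov}(X_i,X_j)=-\frac{2\lambda^2}{\mu_i\mu_j}\Pr(\tau_j<\tau_i)\qquad(i<j).
\label{cov}
\end{equation}
In particular, any two distinct sites of any ASIP are negatively correlated.

\emph{Homogeneous systems.} Define
\begin{equation}
\kappa_m=\prod_{j=1}^{m}\frac{\Gamma(j/2)}{\sqrt\pi},\qquad
\Omega(d_1,\ldots,d_m)=\prod_{\alpha<\beta}\frac{d_\beta-d_\alpha}{\beta-\alpha}.
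\end{equation}
For $m$ consecutive sites we find the exact product formula
\begin{equation}
\avg{X_kX_{k+1}\cdots X_{k+m-1}}=\kappa_m\,\rho^m\prod_{j=0}^{m-1}\frac{\Gamma(k+j/2)}{\Gamma(k+j)} .
\label{consecutive}
\end{equation}
Now fix offsets $0\le d_1<\cdots<d_m$ and let $k\to\infty$, with $n\ge k+d_m$. Then
\begin{align}
\avg{X_{k+d_1}\cdots X_{k+d_m}}&\simeq\kappa_m\,\Omega(\mathbf{d})\,\rho^m\,k^{-m(m-1)/4},\label{decay}\\
\Pr(X_{k+d_1}>0,\ldots,X_{k+d_m}>0)&\simeq\kappa_{m+1}\,\Omega(\mathbf{d})\,k^{-m(m+1)/4},\label{occupied}
\end{align}
where $\simeq$ means that the ratio tends to one. Conditioned on the event in \eref{occupied}, the masses converge in distribution:
\begin{equation}
\frac{1}{\rho\sqrt k}\,(X_{k+d_1},\ldots,X_{k+d_m})\ \longrightarrow\ (y_2-y_1,\ldots,y_{m+1}-y_m).
\label{goe}
\end{equation}
Here $y_1<\cdots<y_{m+1}$ have density proportional to $\prod_{\alpha<\beta}(y_\beta-y_\alpha)\prod_\alpha e^{-y_\alpha^2/2}$. This is the eigenvalue density of the Gaussian orthogonal ensemble (GOE) \cite{Mehta}.

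\section{STEADY STATE: EXACT RESULTS}\label{sec:steady}

\noindent In this section we derive \eref{main}. We first describe the system through the ages of its particles. We then average over the gate openings, and only afterwards over the arrivals.

\subsection{Ages and positions}

\noindent Let the clocks run from time $-\infty$, and observe the system at time $0$. Imagine a test particle that is placed in site $1$ at time $-t$ and is moved by the gate openings in $[-t,0]$. Let $\xi(t)$ be its position at time $0$, with $\xi(t)=n+1$ if it has left. A gate opening never lets one particle overtake another, so $\xi(t)$ is nondecreasing in $t$. Define
\begin{equation}
T_k=\min\{t\ge0:\ \xi(t)>k\},\qquad Y_k=T_k-T_{k-1},\qquad T_0=0 .
\end{equation}
These variables depend only on the gates. The events $\{T_k\le t\}$ and $\{\xi(t)>k\}$ coincide, so $T_k$ is finite and has the same distribution as $\tau_k$.

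Every particle that was present before time $-T_n$ has left by time $0$. The state at time $0$ thus has no memory of the distant past, and its law is the unique steady state. Site $k$ contains exactly those arrivals whose age lies in $[T_{k-1},T_k)$. Hence, given the gates, the $X_k$ are independent Poisson variables with means $\lambda Y_k$.

The probabilities $p_k(t)=\Pr(\xi(t)=k)$ are those of a single walker. They solve $\dot p_k=\mu_{k-1}p_{k-1}-\mu_kp_k$ with $p_k(0)=\delta_{k,1}$, and the density of $T_k$ is $f_k=\mu_kp_k$. The solution is
\begin{equation}
p_k(t)=-\oint\frac{dw}{2\pi\mathrm{i}}\,\frac{\mu_1\cdots\mu_{k-1}\;e^{-wt}}{(\mu_1-w)\cdots(\mu_k-w)} .
\label{p}
\end{equation}
The differential equation is checked by substitution, and the initial condition by expanding the contour to infinity. The probability of finding the test particle in block $I_\alpha$ is therefore
\begin{equation}
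P_\alpha(t)=\sum_{k\in I_\alpha}p_k(t)=\oint\frac{dw}{2\pi\mathrm{i}}\,h_\alpha(w)\,e^{-wt}.
\label{P}
\end{equation}

\subsection{Averaging over the gates}

\noindent We first show that, for $0\le t_1\le\cdots\le t_m$ and $i_1<\cdots<i_m\le n$,
\begin{equation}
\Pr\big(\xi(t_1)=i_1,\ldots,\xi(t_m)=i_m\big)=\det\big[p_{i_\alpha}(t_\beta)\big]_{\alpha,\beta=1}^m .
\label{KMeq}
\end{equation}
Represent a particle in site $i$ by the unit vector $\mathbf{e}_i\in\mathbb{R}^n$, and put $\mathbf{e}_{n+1}=0$. As in Ref.~\cite{LBR}, an opening of gate $k$ acts as $\mathbf{I}+\mathbf{M}_k$, where $\mathbf{M}_k\mathbf{v}=v_k(\mathbf{e}_{k+1}-\mathbf{e}_k)$. This matrix has rank one, so any exterior product in which it acts on two factors vanishes. Therefore
\begin{equation}
(\mathbf{I}+\mathbf{M}_k)\mathbf{v}_1\wedge\cdots\wedge(\mathbf{I}+\mathbf{M}_k)\mathbf{v}_m-\mathbf{v}_1\wedge\cdots\wedge\mathbf{v}_m
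=\sum_{\alpha=1}^m\mathbf{v}_1\wedge\cdots\wedge\mathbf{M}_k\mathbf{v}_\alpha\wedge\cdots\wedge\mathbf{v}_m .
\end{equation}
Multiply by $\mu_k$, sum over $k$, and write $\mathbf{M}=\sum_k\mu_k\mathbf{M}_k$. We see that the mean exterior product of $m$ vectors driven by the same gates obeys the same linear differential equation as $e^{t\mathbf{M}}\mathbf{v}_1\wedge\cdots\wedge e^{t\mathbf{M}}\mathbf{v}_m$. The two agree initially, and hence at all times.

Now insert the test particles one after another, oldest first. Each insertion multiplies the exterior product by $\mathbf{e}_1$ from the left. Gate openings in disjoint time intervals are independent, so
\begin{equation}
\avg{\mathbf{e}_{\xi(t_1)}\wedge\cdots\wedge\mathbf{e}_{\xi(t_m)}}=e^{t_1\mathbf{M}}\mathbf{e}_1\wedge\cdots\wedge e^{t_m\mathbf{M}}\mathbf{e}_1 .
\end{equation}
Compare the coefficients of $\mathbf{e}_{i_1}\wedge\cdots\wedge\mathbf{e}_{i_m}$. On the left the positions are already ordered, so no signs arise, and the coefficient is the probability in \eref{KMeq}. On the right it is the determinant, because $e^{t\mathbf{M}}\mathbf{e}_1=\sum_kp_k(t)\mathbf{e}_k$. This proves \eref{KMeq}.

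Next, take $0\le t_1\le\cdots\le t_r$. We claim that
\begin{equation}
\xi(t_\alpha)>b_\alpha\ \text{ for all }\alpha\quad\Longleftrightarrow\quad\xi(t_\alpha)\notin I_\alpha\ \text{ for all }\alpha .
\label{equiv}
\end{equation}
The forward implication is clear. For the converse, note that $\xi(t_1)>b_0$ and $\xi(t_1)\notin I_1$ force $\xi(t_1)>b_1$. Then $\xi(t_2)\ge\xi(t_1)>b_1$ and $\xi(t_2)\notin I_2$ force $\xi(t_2)>b_2$, and so on.

The blocks are disjoint and ordered. We may therefore sum \eref{KMeq} over the sites of each block. This shows that the probability that $\xi(t_\alpha)\in I_\alpha$ for all $\alpha$ in a set $A$ is $\det[P_\alpha(t_\beta)]_{\alpha,\beta\in A}$. Applying inclusion--exclusion to the right side of \eref{equiv}, and using \eref{P}, we obtain
\begin{align}
\Pr(T_{b_1}\le t_1,\ldots,T_{b_r}\le t_r)&=\sum_A(-1)^{|A|}\det\big[P_\alpha(t_\beta)\big]_{\alpha,\beta\in A}\nonumber\\
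&=\det\big[\delta_{\alpha\beta}-P_\alpha(t_\beta)\big]_{\alpha,\beta=1}^r=\D\big[e^{-w_1t_1-\cdots-w_rt_r}\big].
\label{cdf}
\end{align}
In the last expression the times enter only through an exponential. This is what allows the average over the arrivals to be done exactly.

\subsection{Averaging over the arrivals}

\noindent Let $a_1<a_2<\cdots$ be the ages of the past arrivals, and put $a_0=0$. The gaps $a_{j+1}-a_j$ are independent of each other and of the gates. Denote the Laplace transform of the gap with $j=0$ by $q_*(W)$, and that of every other gap by $q(W)$. For Poisson arrivals both equal $\lambda/(\lambda+W)$.

Put $S_\alpha=N_1+\cdots+N_\alpha$ and $s_\alpha=x_1+\cdots+x_\alpha$, with $S_0=s_0=0$, and let $B=\{\alpha:x_\alpha>0\}$. If $\alpha\notin B$, then $S_{\alpha-1}=s_{\alpha-1}$ and $S_\alpha\le s_\alpha$ already imply $S_\alpha=s_\alpha$. Hence
\begin{equation}
\mathbf{1}\{\mathbf{N}=\mathbf{x}\}=\prod_{\alpha\notin B}\mathbf{1}\{S_\alpha\le s_\alpha\}\prod_{\alpha\in B}\mathbf{1}\{S_\alpha=s_\alpha\}
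=\sum_{\epsilon}(-1)^{\sum_\alpha\epsilon_\alpha}\prod_{\alpha=1}^r\mathbf{1}\{S_\alpha\le s_\alpha-\epsilon_\alpha\},
\end{equation}
where $\epsilon_\alpha\in\{0,1\}$ for $\alpha\in B$, and $\epsilon_\alpha=0$ otherwise.

The load $S_\alpha$ counts the ages below $T_{b_\alpha}$, so $S_\alpha\le s$ holds exactly when $T_{b_\alpha}\le a_{s+1}$. Moreover, $s_\alpha-\epsilon_\alpha\ge s_{\alpha-1}$, so the times $t_\alpha=a_{s_\alpha-\epsilon_\alpha+1}$ are ordered. We can thus condition on the arrivals and apply \eref{cdf}:
\begin{equation}
\Pr(\mathbf{N}=\mathbf{x})=\D\Big[\sum_\epsilon(-1)^{\sum_\alpha\epsilon_\alpha}\Big\langle\exp\Big(-\sum_\alpha w_\alpha\,a_{s_\alpha-\epsilon_\alpha+1}\Big)\Big\rangle\Big].
\label{step}
\end{equation}
The average commutes with $\D$ because the exponential has modulus at most one on the contours.

We now write the exponent in terms of the gaps. The gap $a_{j+1}-a_j$ is multiplied by the sum of those $w_\alpha$ for which $s_\alpha-\epsilon_\alpha\ge j$. There are four cases:

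(i) for $j=0$, the sum is $W_1$;

(ii) for $s_{\alpha-1}<j<s_\alpha$, it is $W_\alpha$;

(iii) for $j=s_\alpha$ with $\alpha\in B$, it is $W_\alpha$ if $\epsilon_\alpha=0$ and $W_{\alpha+1}$ if $\epsilon_\alpha=1$;

(iv) for $j>s_r$, it is zero.

\noindent Each $\epsilon_\alpha$ affects one gap only. Both the average and the sum over $\epsilon$ therefore factorize, which gives
\begin{equation}
\Pr(\mathbf{N}=\mathbf{x})=\D\Big[q_*(W_1)\prod_{\alpha\in B}q(W_\alpha)^{x_\alpha-1}\big(q(W_\alpha)-q(W_{\alpha+1})\big)\Big].
\label{renewal}
\end{equation}

For Poisson arrivals, $q(W_{r+1})=q(0)=1$ lets us write the first factor as a telescoping product,
\begin{equation}
q_*(W_1)=\prod_{\alpha=1}^r\frac{q(W_\alpha)}{q(W_{\alpha+1})},\qquad\frac{q(W_\alpha)}{q(W_{\alpha+1})}=1-\frac{w_\alpha}{\lambda+W_\alpha}=g_\alpha(0).
\end{equation}
An index $\alpha\notin B$ thus contributes $g_\alpha(0)$ to \eref{renewal}. An index $\alpha\in B$ contributes
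\begin{equation}
q(W_\alpha)^{x_\alpha}\Big(\frac{q(W_\alpha)}{q(W_{\alpha+1})}-1\Big)=-\frac{w_\alpha\lambda^{x_\alpha}}{(\lambda+W_\alpha)^{x_\alpha+1}}=g_\alpha(x_\alpha).
\end{equation}
This proves \eref{main}.

\subsection{Generating function and special cases}

\noindent If $w_\alpha=0$, then $g_\alpha(x)=\delta_{x,0}$. Otherwise $\mathrm{Re}\,W_\alpha$ is bounded away from zero on the contours, and the series
\begin{equation}
\sum_{x\ge0}g_\alpha(x)\,z_\alpha^x=1-\frac{w_\alpha}{\theta_\alpha+W_\alpha}
\end{equation}
converges uniformly in a disc of radius larger than one. This gives \eref{pgf}. Differentiating at $z_\alpha=1$ gives \eref{moments}, and summing over the first and third loads gives \eref{pair}.

To obtain \eref{full}, use \eref{Dsum} with single-site blocks. When all $x_k\ge1$, every term with some $l_k=0$ vanishes. So does every term with a repeated index, because its determinant has two equal columns. The remaining terms have $l_k=\sigma(k)$ for a permutation $\sigma$. By \eref{C}, the matrix is then a column permutation of a triangular matrix with diagonal entries $-\prod_{l<k}\mu_l/(\mu_l-\mu_k)$. These $n$ minus signs cancel those of the factors $g_k(x_k)$, and \eref{full} follows. The two lower bounds stated after it are proved in Appendix~\ref{app:rank}.

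As an illustration, take $n=r=2$. Collecting the terms of \eref{pgf} gives
\begin{equation}
G(\theta_1,\theta_2)=\frac{\mu_1\mu_2}{\theta_1+\mu_1+\mu_2}\left[\frac{1}{\theta_1+\mu_1}+\frac{\mu_1}{(\theta_2+\mu_1)(\theta_2+\mu_2)}\right].
\end{equation}
This function satisfies $(\theta_1+\mu_1+\mu_2)G(\theta_1,\theta_2)=\mu_1G(\theta_2,\theta_2)+\mu_2G(\theta_1,0)$, which is the balance equation for the dynamics in \eref{dynamics}.

\subsection{Non-exponential arrivals and gate openings}

\noindent The derivation of \eref{renewal} used only the independence of the gaps. That equation therefore gives the steady state for any stationary renewal input. In this case $q$ is the Laplace transform of the inter-arrival time, $1/\lambda$ is its mean, and $q_*(W)=\lambda[1-q(W)]/W$.

The gates can be generalized too. Keep the arrivals Poissonian, and let the openings occur at the epochs of a single renewal process. At each epoch, gate $k$ is chosen with probability $\nu_k>0$, independently of everything else. This is a case of the model of Ref.~\cite{BKY1}, where joint distributions were found for two sites. Let $\chi(z)$ be the PGF of the number of arrivals between consecutive epochs. We claim that, for $0\le z_\alpha\le1$, the steady-state PGF just before an epoch is given by \eref{pgf} with
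\begin{equation}
\mu_k=\nu_k,\qquad\theta_\alpha=\frac{1}{\chi(z_\alpha)}-1 .
\label{clock}
\end{equation}

To see this, note that particles that arrive between the same two epochs always stay together. Let $K_\alpha$ be the number of past intervals between epochs whose arrivals are now in block $I_\alpha$. The vector $\mathbf{K}$ depends only on the sequence of chosen gates, so the required PGF is $\langle\prod_\alpha\chi(z_\alpha)^{K_\alpha}\rangle$.

The law of $\mathbf{K}$ does not depend on the clock, and we may compute it in the ordinary ASIP with $\mu_k=\nu_k$. Looking back from time $0$, the intervals there are independent exponentials of mean one, and $T_{b_\alpha}-T_{b_{\alpha-1}}$ is a sum of $K_\alpha$ of them. Hence the right side of \eref{pgf} equals $\langle\prod_\alpha(1+\theta_\alpha)^{-K_\alpha}\rangle$. Since $\lambda$ is arbitrary, this holds for all $\theta_\alpha\ge0$, and the claim follows.

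\section{CORRELATION FUNCTIONS: EXACT RESULTS}\label{sec:corr}

\noindent We now derive the Wick rule. Take $i_1<\cdots<i_m$. Given the gates, the occupancies are independent, with means $\lambda Y_k=\lambda\int_0^\infty\mathbf{1}\{\xi(t)=k\}\,dt$. Thus
\begin{equation}
\avg{X_{i_1}\cdots X_{i_m}}=\lambda^m\int_{[0,\infty)^m}\Pr\big(\xi(t_1)=i_1,\ldots,\xi(t_m)=i_m\big)\,d\mathbf{t}.
\end{equation}
Since $\xi$ is nondecreasing, the integrand vanishes unless $t_1<\cdots<t_m$. Equation (\ref{KMeq}) then gives
\begin{equation}
\avg{X_{i_1}\cdots X_{i_m}}=\int_{0<t_1<\cdots<t_m}\det\big[\lambda\,p_{i_\alpha}(t_\beta)\big]\,d\mathbf{t}.
\label{integral}
\end{equation}

De Bruijn's formula \cite{deBruijn} states that, for integrable functions $\phi_\alpha$ and even $m$,
\begin{equation}
\int_{t_1<\cdots<t_m}\det\big[\phi_\alpha(t_\beta)\big]\,d\mathbf{t}
=\Pf\Big[\iint_{s<t}\big(\phi_\alpha(s)\phi_\beta(t)-\phi_\alpha(t)\phi_\beta(s)\big)\,ds\,dt\Big]_{\alpha<\beta}.
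\end{equation}
For odd $m$, the matrix is bordered by a last column with entries $\int\phi_\alpha(t)\,dt$. Take $\phi_\alpha=\lambda p_{i_\alpha}$. By the cases $m=2$ and $m=1$ of \eref{integral}, the entries of the Pfaffian are $\langle X_{i_\alpha}X_{i_\beta}\rangle$ and those of the border are $\langle X_{i_\alpha}\rangle$. This proves \eref{wick}.

For $m=2$, substituting $p_k=f_k/\mu_k$ into \eref{integral} gives
\begin{equation}
\avg{X_iX_j}=\frac{\lambda^2}{\mu_i\mu_j}\big[\Pr(\tau_i<\tau_j)-\Pr(\tau_j<\tau_i)\big].
\end{equation}
The two probabilities sum to one. Subtracting the product of the means yields \eref{cov}.

\section{HOMOGENEOUS SYSTEMS}\label{sec:hom}

\noindent We now take all gate rates equal, and choose the unit of time so that $\mu=1$ and $\lambda=\rho$. Then $p_k(t)=f_k(t)=t^{k-1}e^{-t}/\Gamma(k)$.

The substitution $w=1-\zeta$ turns $h_\alpha(w)\,dw$ into $\sum_{k\in I_\alpha}\zeta^{-k}d\zeta$, so the integrals in \eref{D} extract Taylor coefficients. The full distribution becomes
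\begin{equation}
\Pr(\mathbf{X}=\mathbf{x})=\sum_{A\subseteq\{1,\ldots,n\}}(-1)^{|A|}\,\mathrm{CT}\Bigg\{\det\big[\zeta_j^{1-i}\big]_{i,j\in A}\prod_{j=1}^n\Bigg(\delta_{x_j,0}-\frac{(1-\zeta_j)\,\rho^{x_j}}{\big[\rho+\sum_{l\ge j}(1-\zeta_l)\big]^{x_j+1}}\Bigg)\Bigg\}.
\end{equation}
Here $\zeta_j=1$ for $j\notin A$, and CT is the constant term of the Laurent expansion about the origin in the remaining variables.

The probability in \eref{cov} is now the probability that a fair coin shows $j$ heads before it shows $i$ tails. Hence
\begin{equation}
\mathrm{Cov}(X_i,X_j)=-\frac{\rho^2}{2^{j}}\sum_{l=0}^{i-1}\frac{j(j+1)\cdots(j+l-1)}{2^{l-1}\,l!}\qquad(i<j).
\label{homcov}
\end{equation}
This proves, for all $i<j$, the formula that was inferred in Ref.~\cite{LBR}.

We turn to higher orders, and write $V(\mathbf{t})=\prod_{\alpha<\beta}(t_\beta-t_\alpha)$. For the sites $k,\ldots,k+m-1$, the determinant in \eref{integral} is of Vandermonde type. It equals $\rho^mV(\mathbf{t})\prod_\beta t_\beta^{k-1}e^{-t_\beta}\big/\prod_{j=0}^{m-1}\Gamma(k+j)$. The Laguerre form of Selberg's integral \cite{Mehta},
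\begin{equation}
\int_{0<t_1<\cdots<t_m}V(\mathbf{t})\prod_{\beta=1}^mt_\beta^{k-1}e^{-t_\beta}\,d\mathbf{t}=\kappa_m\prod_{j=0}^{m-1}\Gamma(k+j/2),
\end{equation}
then gives \eref{consecutive}. For example, $\avg{X_1X_2X_3X_4}=\rho^4/64$. The Wick rule, with the entries given by \eref{homcov}, yields the same value:
\begin{equation}
\Big(\frac12\cdot\frac5{16}-\frac34\cdot\frac58+\frac78\cdot\frac38\Big)\rho^4=\frac{\rho^4}{64}.
\end{equation}

The downstream results rest on a single limit, which is proved in Appendix~\ref{app:limit}. For fixed integers $0\le d_1<\cdots<d_m$ and any bounded continuous function $F$,
\begin{equation}
\lim_{k\to\infty}k^{m(m-1)/4}\int_{0<t_1<\cdots<t_m}F\Big(\frac{t_1-k}{\sqrt k},\ldots,\frac{t_m-k}{\sqrt k}\Big)\det\big[f_{k+d_\alpha}(t_\beta)\big]\,d\mathbf{t}=\kappa_m\,\Omega(\mathbf{d})\avg{F}_{m},
\label{limit}
\end{equation}
where $\avg{\cdot}_m$ is the average over the ordered eigenvalues of the $m\times m$ GOE. Taking $F=1$ and comparing with \eref{integral} proves \eref{decay}. In particular, $\avg{X_kX_{k+\Delta}}\simeq\rho^2\Delta/\sqrt{\pi k}$ for $\Delta\ge1$. This is the rate at which the covariance approaches the limit $-\rho^2$ reported in Ref.~\cite{LBR}.

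Equations (\ref{occupied}) and (\ref{goe}) are derived from \eref{limit} in Appendix~\ref{app:goe}. For $m=1$ they reproduce the results of Ref.~\cite{ASIP4}, and identify its Rayleigh law with the Wigner surmise. For $m=2$ they show that sites $k$ and $k+\Delta$ are both occupied with probability $\simeq\Delta/(2\sqrt\pi\,k^{3/2})$. Their masses, in units of $\rho\sqrt k$, then have the limiting density
\begin{equation}
\frac{1}{\sqrt{3\pi}}\,uv(u+v)\,e^{-(u^2+uv+v^2)/3}\qquad(u,v>0),
\end{equation}
which is obtained by integrating out the mean of the three eigenvalues. It does not depend on $\Delta$.

The exponent in \eref{occupied} is the one known for coalescing walkers on the line \cite{MRTZ,TZ}, with $k$ in the role of time. The GOE is also known to describe the end points of walkers conditioned not to meet \cite{KT}. In the ASIP it describes the masses of the clusters.

\section{CONCLUSIONS}\label{sec:concl}

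\noindent We have obtained the steady-state distribution of the ASIP for every lattice size and every choice of rates, together with its marginals and mixed moments. Two properties of the model made this possible. Particles keep their order of arrival, so the gates can be averaged into a determinant. That determinant is a superposition of exponentials in the ages of the particles, so averaging over the arrivals turns it into a superposition of product forms.

The solution also shows that the means and covariances of the ASIP determine the correlation function of any set of distinct sites. The cost of evaluating these functions is polynomial in their order. The full distribution is more complex: for distinct rates, \eref{rank} rules out matrix-product forms of subexponential size.

Two extensions remain open. When each gate has its own independent non-exponential clock, openings in disjoint time intervals are dependent, and our proof of \eref{KMeq} does not apply. When particles enter at several sites, their ages no longer determine their order.

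\appendix

\section{DERIVATION OF EQ.~(\ref{rank})}\label{app:rank}

\noindent Assume that the rates are distinct. We use the standard fact that functions $\prod_ju_j^{x_j}$ of positive integers $x_j$, with distinct vectors $\mathbf{u}$ of nonzero entries, are linearly independent. The term $\sigma$ in \eref{full} has $u_j=\lambda/(\lambda+W_j)$, where $W_j=\mu_{\sigma(j)}+\cdots+\mu_{\sigma(n)}$. Since $W_j-W_{j+1}=\mu_{\sigma(j)}$, different permutations give different vectors $\mathbf{u}$. The expansion in geometric products is therefore unique, and it has $n!$ nonzero terms.

Now fix $1\le k<n$. Regard \eref{full} as a matrix with row index $(x_1,\ldots,x_k)$ and column index $(x_{k+1},\ldots,x_n)$. A representation $\langle L|E_1(x_1)\cdots E_n(x_n)|R\rangle$ with $d\times d$ matrices $E_j(x)$ forces this matrix to have rank at most $d$.

Each term of \eref{full} is a function of the row index times a function of the column index. The first function determines, and is determined by, the list $(\sigma(1),\ldots,\sigma(k-1))$, because $W_1$ does not depend on $\sigma$. The second corresponds in the same way to the list $(\sigma(k+1),\ldots,\sigma(n))$. By linear independence, the rank equals that of the coefficient matrix indexed by such lists. An entry of this matrix is nonzero exactly when the two lists are disjoint.

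Keep only the increasing lists drawn from $\{2,\ldots,n\}$. Two such lists, of lengths $k-1$ and $n-k$, are disjoint exactly when they are complementary. The resulting square submatrix has one nonzero entry in each row and each column, so $d\ge\binom{n-1}{k-1}$. Choosing $k-1=\lfloor(n-1)/2\rfloor$ gives \eref{rank}.

\section{DERIVATION OF EQ.~(\ref{limit})}\label{app:limit}

\noindent We have $f_{k+d}(t)=f_k(t)\,t^d\,\Gamma(k)/\Gamma(k+d)$. In addition, $\det[t_\beta^{d_\alpha}]=V(\mathbf{t})\,Q(\mathbf{t})$, where $Q$ is a Schur polynomial. It is homogeneous of degree $\sum_\alpha d_\alpha-m(m-1)/2$, and $Q(1,\ldots,1)=\Omega(\mathbf{d})$ by Weyl's dimension formula.

Let $t_1,\ldots,t_m$ be independent variables with density $f_k$, and put $y_\beta=(t_\beta-k)/\sqrt k$. Then $V(\mathbf{t})=k^{m(m-1)/4}V(\mathbf{y})$, so the expression under the limit in \eref{limit} equals
\begin{equation}
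\prod_{\alpha=1}^m\frac{k^{d_\alpha}\Gamma(k)}{\Gamma(k+d_\alpha)}\ \times\ \avg{F(\mathbf{y})\,V(\mathbf{y})\,Q(\mathbf{t}/k)\,\mathbf{1}\{y_1<\cdots<y_m\}}.
\end{equation}
The prefactor tends to one. By the central limit theorem, $\mathbf{y}$ converges to a standard Gaussian vector, and $t_\beta/k=1+y_\beta/\sqrt k\to1$. Every moment of $y_\beta$ is bounded in $k$, so the averaged quantity is uniformly integrable. The limit is therefore
\begin{equation}
\Omega(\mathbf{d})\int_{y_1<\cdots<y_m}F(\mathbf{y})\,V(\mathbf{y})\prod_\beta\frac{e^{-y_\beta^2/2}}{\sqrt{2\pi}}\,d\mathbf{y}.
\end{equation}
To fix the normalization, take $F=1$ and $\mathbf{d}=(0,\ldots,m-1)$. Comparison with \eref{consecutive} shows that the integral then equals $\kappa_m$. This proves \eref{limit}.

\section{DERIVATION OF EQS.~(\ref{occupied}) AND (\ref{goe})}\label{app:goe}

\noindent Take $1\le b_1<\cdots<b_r$, and differentiate the determinant in \eref{cdf} once in each variable. We have $-\dot P_\alpha=f_{b_\alpha}-f_{b_{\alpha-1}}$, with $f_0=0$. Adding rows shows that, on the open set $0<t_1<\cdots<t_r$, the vector $(T_{b_1},\ldots,T_{b_r})$ has the density
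\begin{equation}
\det\big[f_{b_\alpha}(t_\beta)\big]_{\alpha,\beta=1}^r .
\label{density}
\end{equation}

By shifting $k$, we may assume that $d_1\ge1$. Call a site $j$ \emph{active} if $Y_j>0$. If the sites $j_1<\cdots<j_{m+1}$ are all active, then $T_{j_1-1}<T_{j_1}<\cdots<T_{j_{m+1}}$. By Eqs.~(\ref{density}) and (\ref{limit}), the window $k+1,\ldots,k+d_m$ therefore contains more than $m$ active sites with probability $O(k^{-(m+1)(m+2)/4})$. This event is negligible on the scale $k^{-m(m+1)/4}$.

For a bounded continuous function $\varphi$, and for $1\le j_1<\cdots<j_m\le d_m$, define
\begin{equation}
\psi_k(\mathbf{j})=k^{m(m+1)/4}\Big\langle\varphi\Big(\frac{Y_{k+j_1}}{\sqrt k},\ldots,\frac{Y_{k+j_m}}{\sqrt k}\Big)\prod_{\alpha=1}^m\mathbf{1}\{Y_{k+j_\alpha}>0\}\Big\rangle .
\end{equation}
Let $\bar\varphi=\avg{\varphi(y_2-y_1,\ldots,y_{m+1}-y_m)}_{m+1}$. Choose integers $0\le c_0<\cdots<c_m\le d_m$, and write $\mathbf{j}\prec\mathbf{c}$ if $c_{\alpha-1}<j_\alpha\le c_\alpha$ for all $\alpha$.

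The inequalities $T_{k+c_0}<\cdots<T_{k+c_m}$ hold exactly when the sites $k+j_\alpha$ are all active for some $\mathbf{j}\prec\mathbf{c}$. Outside the negligible event, this $\mathbf{j}$ is unique and $T_{k+c_\alpha}-T_{k+c_{\alpha-1}}=Y_{k+j_\alpha}$. Equations (\ref{density}) and (\ref{limit}) thus give
\begin{equation}
\lim_{k\to\infty}\sum_{\mathbf{j}\prec\mathbf{c}}\psi_k(\mathbf{j})=\kappa_{m+1}\,\bar\varphi\;\Omega(\mathbf{c})=\kappa_{m+1}\,\bar\varphi\sum_{\mathbf{j}\prec\mathbf{c}}\Omega(\mathbf{j}).
\label{sumrule}
\end{equation}
For the last equality, write $\Omega(\mathbf{j})=\det\big[\binom{j_\alpha}{\beta-1}\big]$ and sum row by row:
\begin{equation}
\sum_{\mathbf{j}\prec\mathbf{c}}\Omega(\mathbf{j})=\det\Big[\binom{c_\alpha+1}{\beta}-\binom{c_{\alpha-1}+1}{\beta}\Big]_{\alpha,\beta=1}^m=\det\Big[\binom{c_\alpha+1}{\beta}\Big]_{\alpha,\beta=0}^m=\Omega(\mathbf{c}).
\end{equation}

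Given $\mathbf{j}$, take $\mathbf{c}=(j_1-1,j_1,\ldots,j_m)$. The sums in \eref{sumrule} then contain $\mathbf{j}$ itself, and otherwise only vectors with a smaller sum of entries. Induction on this sum shows that $\psi_k(\mathbf{j})\to\kappa_{m+1}\,\Omega(\mathbf{j})\,\bar\varphi$ for every $\mathbf{j}$. Taking $\mathbf{j}=\mathbf{d}$ proves Eqs.~(\ref{occupied}) and (\ref{goe}) with $\rho Y$ in place of $X$.

It remains to pass from $Y$ to $X$. Given the gates, $X_j$ is Poisson with mean $\rho Y_j$, so an inactive site is empty. If $Y_j=u\sqrt k$, then $X_j/(\rho\sqrt k)\to u$ in probability, uniformly for $u$ in compact subsets of $(0,\infty)$. The limiting spacings are almost surely positive. Conditioned on all $m$ sites being active, the sites are therefore all occupied with probability tending to one, and $X_j/(\rho\sqrt k)-Y_j/\sqrt k\to0$ in probability for each of them. Equations (\ref{occupied}) and (\ref{goe}) follow.

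\end{document}
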